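\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Simplicity of the Curl Spectrum along Paths]{A Short Proof of Spectral Simplicity of the Curl Operator along Generic Paths of Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kepplinger's theorem that, on a closed connected oriented $3$-manifold, all nonzero eigenvalues of the curl operator are simple at every interior time of a generic path of Riemannian metrics with prescribed endpoints. No perturbation theory is used. Stokes' theorem, applied to eigenforms of two different metrics, shows that the tensors $\lambda\ast_g$ for which $\lambda$ is a multiple eigenvalue of $\ast_g d$ lie on countably many Lipschitz graphs of codimension $3$. Time and the eigenvalue supply only two parameters, so a generic path misses these graphs.
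\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{section:introduction}

The non-crossing rule of von Neumann and Wigner \cite{vNW29} says that the eigenvalues of a generic $1$-parameter family of real symmetric matrices never meet. Uhlenbeck \cite{Uhl76} established such a rule for the Laplace--Beltrami operator, with the metric as the parameter. For the curl operator $\ast_g d$ on the $1$-forms of a closed $3$-manifold, Enciso and Peralta-Salas \cite{EPS12} showed that a single generic metric has simple spectrum, and Kepplinger \cite{Kep22} then obtained the non-crossing rule. The purpose of this note is to give an elementary proof of his theorem.

Throughout, $M$ is a closed connected oriented smooth $3$-manifold and $\mathcal G^\ell$ is the space of its $C^\ell$ Riemannian metrics, with the $C^\ell$ topology. As in \cite{Kep22}, the infinite dimensional kernel of $\ast_g d$ is discarded, so \emph{simple spectrum} means that every nonzero eigenvalue has a $1$-dimensional eigenspace. Connectedness is implicit in \cite{Kep22}, where it enters through unique continuation. A set is \emph{meagre} if countably many nowhere dense sets cover it, and \emph{residual} if it is the complement of a meagre set.

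\begin{thm}[Kepplinger {\cite[Theorem 1.1]{Kep22}}]
\label{theorem:main}
Fix $2\le \ell<\infty$, $k\ge 1$ and arbitrary metrics $g_0,g_1\in\mathcal G^\ell$, and put
\[
W^k=\{w\in C^k([0,1],\mathcal G^\ell): w(0)=g_0,\ w(1)=g_1\}.
\]
The paths $w$ such that $\ast_{w(t)}d$ has simple spectrum for every $t\in(0,1)$ form a residual subset of $W^k$.
\end{thm}

The proof in \cite{Kep22} follows the approach of Arnold \cite{Arn72}, Colin de Verdi\`ere \cite{CdV88} and Teytel \cite{Tey99}. It builds local defining functions out of resolvents and spectral projections, sorts the metrics by eigenvalue multiplicity, checks a transversality condition through determinant computations, and concludes with Teytel's theory of meagre codimension. Related work includes that of Greilhuber and Kepplinger on the Laplace--Beltrami operator \cite{GK23} and on the curl operator of Euclidean domains \cite{GK25}, which also uses perturbation theory, and that of Morozov and Shelukhin \cite{MS26} on equivariant Laplacians, which uses a stratification of Fredholm operators and the Sard--Smale theorem.

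We replace this machinery by one exact identity. If $du=\lambda\ast_g u$ and $dv=\lambda'\ast_{g'}v$, then Stokes' theorem gives
\[
\int_M u\wedge(\lambda\ast_g-\lambda'\ast_{g'})\,v=0 .
\]
When both eigenvalues are multiple, this puts three linear constraints on the difference $\lambda\ast_g-\lambda'\ast_{g'}$. The constraints are independent, and nearly constant, as long as the eigenforms stay near a fixed pair. This leads to the following statement. In it, $\sigma_g$ is the Hodge star regarded as an element of a Banach space $X$ of symmetric tensors, and a \emph{thin} set is a piece of a Lipschitz graph of codimension $3$. Both notions are defined in Section \ref{section:preliminaries}.

\begin{thm}
\label{theorem:cover}
Let $2\le\ell<\infty$. The set
\[
\Sigma=\{\lambda\sigma_g: g\in\mathcal G^\ell,\ \lambda\neq0\text{ is a multiple eigenvalue of }\ast_g d\}
\]
is a countable union of thin subsets of $X$.
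\end{thm}

Theorem \ref{theorem:main} follows because a Lipschitz image of a planar set has no volume in $\mathbb R^3$. All multiplicities are handled at once. We never differentiate an operator or an eigenvalue, and we need neither the discreteness of the spectrum nor its continuity in the metric. The only facts we quote from the theory of elliptic equations are interior regularity and unique continuation.

Two ingredients have clear precedents. The first is that independent eigenforms with the same eigenvalue cannot be parallel everywhere (Lemma \ref{lemma:parallel}). This is shown in the proof of \cite[Lemma 3.3]{Kep22}, and we include a variant of that argument. Its consequence, Lemma \ref{lemma:onto}, is the strong Arnold hypothesis of \cite{CdV88} for a pair of eigenforms. Reducing this hypothesis to the linear independence of products of eigenfunctions is a standard step; see \cite{Bes89,GK23,MS26}. The second is the use of separability and a two-point inequality to cover an exceptional set by Lipschitz graphs. We borrow this idea from convex analysis, where Zaj\'\i\v cek \cite{Zaj78} applied it to the points at which a monotone operator is multivalued. Our contribution is the observation that the identity above lets it take the place of perturbation theory.

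Section \ref{section:preliminaries} shows that generic paths avoid thin sets and sets up the curl equation. Section \ref{section:main} proves Theorem \ref{theorem:cover} and deduces Theorem \ref{theorem:main}.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Thin Sets}
\label{subsection:thin}
In this subsection $X$ is any real Banach space.

\begin{definition}
A set $S\subset X$ is \emph{thin} if there are a $3$-dimensional subspace $V\subset X$ and a constant $L$ such that, for all $x,x'\in X$ and $h,h'\in V$,
\begin{equation}
\label{eq:thin}
x+h\in S\ \text{ and }\ x'+h'\in S\quad\Longrightarrow\quad \|h-h'\|\le L\|x-x'\|.
\end{equation}
\end{definition}

The closure of a thin set is thin: keep $h,h'$ fixed in \eqref{eq:thin} and pass to the limit in $x,x'$.

\begin{lem}
\label{lemma:paths}
Let $S\subset X$ be thin, let $O\subset X$ be open, and let $W$ be the space of $C^k$ paths $w:[0,1]\to O$ with two prescribed endpoints, where $k\ge1$. Then the set of $w\in W$ such that $\lambda w(t)\in S$ for some $t\in(0,1)$ and some $\lambda\ne0$ is meagre in $W$.
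\end{lem}

\begin{proof}
We may assume that $S$ is closed. For $n\ge2$ put
\begin{align*}
K_n&=\{(t,\lambda): 1/n\le t\le 1-1/n,\ 1/n\le|\lambda|\le n\},\\
B_n&=\{w\in W:\lambda w(t)\in S\text{ for some }(t,\lambda)\in K_n\}.
\end{align*}
The set in question is $\bigcup_n B_n$, and $B_n$ is closed because $K_n$ is compact. It remains to approximate a given $w\in W$ by paths outside $B_n$.

Let $V$ be as in \eqref{eq:thin}, and let $Z$ be the set of $(t,\lambda)\in K_n$ for which some $F(t,\lambda)\in V$ satisfies
\[
\lambda w(t)+F(t,\lambda)\in S.
\]
The map $(t,\lambda)\mapsto\lambda w(t)$ is Lipschitz on $K_n$. Hence, by \eqref{eq:thin}, the vector $F(t,\lambda)$ is unique and $F$ is Lipschitz on $Z$. Since $F$ and $1/\lambda$ are bounded and Lipschitz on $Z$, the map $G=F/\lambda:Z\to V$ is Lipschitz as well. Now $Z$ is planar and $\dim V=3$, so $G(Z)$ has Lebesgue measure zero in $V$. Indeed, $Z$ is covered by $O(\varepsilon^{-2})$ squares of side $\varepsilon$, so $G(Z)$ is covered by balls of total volume $O(\varepsilon)$. In particular there are arbitrarily small $h\in V\setminus G(Z)$.

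Choose a smooth function $\chi$ on $[0,1]$ that vanishes at $0$ and $1$ and equals $1$ on $[1/n,1-1/n]$. The path $w+\chi h$ lies in $W$ for small $h\in V$ and tends to $w$ as $h\to0$. If it lies in $B_n$, then $\lambda w(t)+\lambda h\in S$ for some $(t,\lambda)\in K_n$, which forces $h=G(t,\lambda)$. So $w+\chi h\notin B_n$ for $h\notin G(Z)$.
\end{proof}

\subsection{The Curl Equation}
\label{subsection:curl}
Fix $2\le\ell<\infty$. From now on $X$ is the Banach space of $C^\ell$ sections of $S^2TM\otimes\Lambda^3T^*M$. An element $h\in X$ assigns a $3$-form to a pair of $1$-forms; in an oriented chart,
\[
h(\alpha,\beta)=h^{ij}\alpha_i\beta_j\,dx^1\wedge dx^2\wedge dx^3,\qquad h^{ij}=h^{ji}.
\]
Let $X_+\subset X$ be the open set of everywhere positive definite elements. A metric $g\in\mathcal G^\ell$ determines $\sigma_g\in X_+$ by
\[
\sigma_g(\alpha,\beta)=\alpha\wedge\ast_g\beta=g(\alpha,\beta)\,d\mu_g .
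\]
It is well known that in dimension $3$ the Hodge star can serve as the parameter in place of the metric. In a chart, $\sigma_g$ is the matrix $\sqrt{\det g}\,g^{-1}$, and this smooth map of positive definite $3\times3$ matrices has the smooth inverse $\sigma\mapsto(\det\sigma)\,\sigma^{-1}$. Therefore
\begin{equation}
\label{eq:diffeo}
g\mapsto\sigma_g\quad\text{is a }C^\infty\text{ diffeomorphism from }\mathcal G^\ell\text{ onto }X_+ .
\end{equation}

For $\lambda\neq0$, the $\lambda$-eigenspace of the curl operator is the space $E(g,\lambda)$ of real $1$-forms $u$ of Sobolev class $H^1$ with
\begin{equation}
\label{eq:curl}
du=\lambda\ast_g u .
\end{equation}
Applying $d$ gives $d{\ast_g}u=0$. We use two classical properties of $u\in E(g,\lambda)$.

\smallskip
\noindent\emph{Regularity: $u$ is of class $C^1$.} A weak $H^1_{\rm loc}$ solution of a scalar elliptic equation $\partial_i(a^{ij}\partial_jf)=F$, with $a^{ij}\in C^1$ and $F\in L^p_{\rm loc}$, $2\le p<\infty$, belongs to $W^{2,p}_{\rm loc}$ \cite[Theorem 8.8 and Lemma 9.16]{GT01}. Since $\Delta_gu=\lambda^2u$ and $g$ is $C^2$, each component of $u$ in a chart solves such an equation with $|F|\le C(|u|+|\nabla u|)$. Taking $p=2$ gives $u\in W^{2,2}\subset W^{1,6}$, and then $p=6$ gives $u\in W^{2,6}\subset C^1$.

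\smallskip
\noindent\emph{Unique continuation: if $u$ vanishes on a nonempty open set, then $u=0$.} By the theorem of Aronszajn, Krzywicki and Szarski \cite{AKS62}, this holds for every $C^1$ form satisfying $|du|+|\delta u|\le C|u|$ on a connected manifold with a Lipschitz metric. Here $|du|=|\lambda||u|$ and $\delta u=0$.

\section{Main Results}
\label{section:main}

\subsection{Multiple eigenvalues are confined to countably many thin sets}
\label{subsection:cover}
For pairs $u=(u_1,u_2)$ and $v=(v_1,v_2)$ of continuous $1$-forms, define a bounded linear map $Q_{u,v}:X\to\mathbb R^3$ by
\[
Q_{u,v}(h)=\Big(\int_M h(u_1,v_1),\ \int_M h(u_1,v_2),\ \int_M h(u_2,v_2)\Big).
\]
In operator norm it depends continuously on $u$ and $v$, where pairs carry the supremum norm. In what follows all eigenvalues are nonzero.

\begin{lem}
\label{lemma:stokes}
If $u_1,u_2\in E(g,\lambda)$ and $v_1,v_2\in E(g',\lambda')$, then
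\[
Q_{u,v}(\lambda\sigma_g-\lambda'\sigma_{g'})=0.
\]
\end{lem}

\begin{proof}
By \eqref{eq:curl} and Stokes' theorem for the $C^1$ form $u_i\wedge v_j$,
\[
\int_M\lambda\sigma_g(u_i,v_j)=\int_M v_j\wedge du_i=\int_M u_i\wedge dv_j=\int_M\lambda'\sigma_{g'}(u_i,v_j).\qedhere
\]
\end{proof}

\begin{lem}
\label{lemma:parallel}
If $u_1,u_2\in E(g,\lambda)$ are linearly independent, then the covectors $u_1(p),u_2(p)$ are linearly independent at some point $p\in M$.
\end{lem}

\begin{proof}
Suppose not. On a ball where $u_1$ has no zeros we then have $u_2=fu_1$ with $f\in C^1$. Both forms satisfy \eqref{eq:curl} and are coclosed, so on this ball
\[
df\wedge u_1=du_2-f\,du_1=0,\qquad df\wedge\ast_gu_1=d{\ast_g}u_2-f\,d{\ast_g}u_1=0 .
\]
Thus $df$ is both parallel and orthogonal to $u_1$, and $f$ equals a constant $c$. The form $u_2-cu_1\in E(g,\lambda)$ vanishes on the ball, hence on all of $M$. This contradicts linear independence.
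\end{proof}

\begin{lem}
\label{lemma:onto}
If $u_1,u_2\in E(g,\lambda)$ are linearly independent, then $Q_{u,u}$ is surjective.
\end{lem}

\begin{proof}
Let $(a,b,c)\in\mathbb R^3$ be orthogonal to the image of $Q_{u,u}$. The continuous symmetric tensor field
\[
T=a\,u_1\otimes u_1+\tfrac b2\,(u_1\otimes u_2+u_2\otimes u_1)+c\,u_2\otimes u_2
\]
then has zero integral against every $h\in X$, so $T=0$. Evaluating at the point $p$ of Lemma \ref{lemma:parallel} gives $a=b=c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:cover}]
Let $\mathcal P$ be the set of all linearly independent pairs $(u_1,u_2)$ that lie in a common eigenspace $E(g,\lambda)$, for some $g\in\mathcal G^\ell$ and $\lambda\ne0$. With the supremum norm, $\mathcal P$ is a separable metric space.

Fix $u^0\in\mathcal P$. By Lemma \ref{lemma:onto} there is a $3$-dimensional subspace $V\subset X$ on which $Q_{u^0,u^0}$ is invertible. By continuity there are an open neighbourhood $N\subset\mathcal P$ of $u^0$ and a constant $C$ such that, for all $u,v\in N$,
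\[
\|h\|\le C\,|Q_{u,v}(h)|\quad(h\in V),\qquad |Q_{u,v}(x)|\le C\|x\|\quad(x\in X).
\]
We claim that the following subset of $\Sigma$ is thin:
\[
S_N=\{\lambda\sigma_g: E(g,\lambda)\text{ contains both members of some pair in }N\}.
\]
Let $x+h$ and $x'+h'$ lie in $S_N$, where $h,h'\in V$, and let $u,v\in N$ be corresponding pairs of eigenforms. Lemma \ref{lemma:stokes} says that $Q_{u,v}(x+h-x'-h')=0$. Therefore
\[
\|h-h'\|\le C\,|Q_{u,v}(h-h')|=C\,|Q_{u,v}(x-x')|\le C^2\|x-x'\|,
\]
which is \eqref{eq:thin}.

Since $\mathcal P$ is a separable metric space, countably many such neighbourhoods $N_1,N_2,\dots$ cover it. Every eigenspace $E(g,\lambda)$ of dimension at least $2$ contains a pair from $\mathcal P$, so $\Sigma=\bigcup_jS_{N_j}$.
\end{proof}

\subsection{The Argument for Paths}
\label{subsection:paths}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By \eqref{eq:diffeo}, the map $w\mapsto\sigma_{w(\cdot)}$ is a homeomorphism from $W^k$ onto the space of $C^k$ paths in $X_+$ from $\sigma_{g_0}$ to $\sigma_{g_1}$. If $\ast_{w(t)}d$ has a multiple eigenvalue $\lambda\neq0$ for some $t\in(0,1)$, then $\lambda\sigma_{w(t)}$ lies in one of the countably many thin sets of Theorem \ref{theorem:cover}. For each of these sets, Lemma \ref{lemma:paths} with $O=X_+$ shows that this happens only for a meagre set of paths. A countable union of meagre sets is meagre, so the remaining paths form a residual set.
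\end{proof}

\begin{rmk}
Squaring is injective on each open half-line. Hence, along the same residual set of paths and for $0<t<1$, the Hodge Laplacian has simple spectrum on the span of the positive curl eigenforms, and also on the span of the negative ones. This recovers the coexact part of the positive assertion in \cite[Theorem 1.2]{Kep22}. Examples in which the full Hodge Laplacian has unavoidable crossings are given in \cite{Kep22}.
\end{rmk}

\end{document}
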